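\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Conf}{\operatorname{Conf}}
\newcommand{\im}{\operatorname{Im}}

\title{\bf A short proof of the modular invariance of\\ logarithmic intertwining operators}
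\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Huang proved that, for a $C_2$-cofinite vertex operator algebra with nonnegative weights, the shifted pseudo-$q$-traces of products of geometrically-modified logarithmic intertwining operators span a space invariant under $SL(2,\Z)$. We give a short proof of this theorem that handles any number $n$ of operators at once. We expand a genus-one conformal block at the point where the torus degenerates into a cycle of $n$ spheres. One lemma on the Weierstrass $\zeta$-function shows that the coefficients form a symmetric linear function on a tensor product of $n$ bimodules. This function exhibits the block as a single pseudo-$q$-trace. The proof does not use the associativity of intertwining operators, higher Zhu algebras or the structure theory of symmetric algebras.
\end{abstract}

\section{Introduction}

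The modular invariance of logarithmic intertwining operators was proved by Huang in 2023 \cite[Theorem 5.5]{H4}. It concerns a $C_2$-cofinite vertex operator algebra $V$ whose weights are nonnegative. One takes pseudo-$q$-traces, shifted by $-\frac{c}{24}$, of products of $n$ geometrically-modified intertwining operators and continues them analytically. The theorem says that $SL(2,\Z)$ preserves the span of the resulting functions. In this paper we give a much shorter proof, under the same hypotheses. The statement is Theorem \ref{main}.

The problem goes back to Moore and Seiberg \cite{MS}, who predicted such an invariance for ordinary traces in rational conformal field theory. When $V$ is also rational, Zhu \cite{Z} proved it for vertex operators and Huang \cite{H1} proved it for arbitrary intertwining operators. Without rationality, ordinary traces do not suffice. Miyamoto \cite{M} introduced pseudo-traces to treat vertex operators in that case, and Arike and Nagatomo \cite{Ar,AN} recast them in terms of projective modules. Fiordalisi \cite{F1,F2} established convergence, analytic extension and genus-one associativity for pseudo-$q$-traces of products of intertwining operators.

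The proof in \cite{H4} first reduces to $n=1$ by genus-one associativity, which rests on the logarithmic tensor category theory of Huang, Lepowsky and Zhang. A series of binomial identities then turns a one-point conformal block into symmetric linear functions on bimodules for the algebras $A^N(V)$ of \cite{H2,H3}. These functions are decomposed using basic symmetric algebras, and pseudo-$q$-traces are subtracted from the block repeatedly until nothing remains.

Gui and Zhang later found a geometric approach. They proved a sewing-factorization theorem in every genus \cite{GZ1,GZ2,GZ3}. Combining it with their theory of pseudo-traces on algebras with many idempotents \cite{GZ4}, they identified the vacuum torus blocks with the symmetric linear functions on the endomorphism algebra of a projective generator \cite{GZ5}. Steffen \cite{S} approached the latter identification through Miyamoto's theorem, under additional hypotheses.

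We now outline our proof. We define genus-one $n$-point conformal blocks by Zhu's recursion formula and the differential equations that accompany it. The chain rule shows that they are preserved by $SL(2,\Z)$. It remains to show that the blocks are exactly the shifted pseudo-$q$-traces, and this takes three steps.
\begin{enumerate}
\item We cut the torus between each pair of consecutive marked points, and expand a block in all $n$ sewing parameters $q_1,\dots,q_n$. The recursion formula is equivalent to a simple matching condition on rational functions on the $n$ resulting spheres (Lemma \ref{chain-lemma}).
\item The $j$-th sphere carries a bimodule $B_j$ over an algebra $\A$ of modes. The matching condition says that the coefficients of the block form a symmetric linear function on $C=B_1\otimes_\A\cdots\otimes_\A B_n$ (Proposition \ref{slf}).
\item For a suitable idempotent $\e\in\A$, this function is a pseudo-trace on the module $(\A\oplus C)\e$. The $j$-th intertwining operator is given by tensoring with elements of $B_j$ (Theorem \ref{cyclic}).
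\end{enumerate}
Using $n$ parameters removes the reduction to $n=1$. Lemma \ref{chain-lemma} takes the place of the binomial identities. Treating all coefficients together removes the repeated subtraction. Along the way we reprove Fiordalisi's convergence and analytic extension theorem.

Several of the ideas are due to others. The division into invariance of blocks and realization of blocks by traces is that of \cite{Z,M,H1,H4}, and our differential equations are obtained as in \cite{Z,H1,F2}. The bimodules are graded duals of Li's regular representations \cite{L}. The closest precedent for step 2 is \cite[Section 2]{GZ3}. There the coefficients of a one-parameter expansion are placed in a dual fusion product, shown to be invariant under its left and right actions, and summed. The algebra $\A$ and its idempotents are close to constructions in \cite{MNT,H2,GZ4}. The square-zero extension $\A\oplus C$ is Fiordalisi's device \cite{F1}. Cycles of spheres are the N\'eron polygons of \cite{DR}. Our contribution is to carry out the argument directly on such a cycle, where it becomes elementary. The only consequences of $C_2$-cofiniteness that we quote are those in Theorem \ref{miyamoto}.

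Section 2 collects the quoted results and defines shifted pseudo-$q$-traces. Section 3 constructs the algebra, the bimodules and the intertwining operators. Section 4 characterizes shifted pseudo-$q$-traces as formal series. Section 5 identifies these series with conformal blocks and proves the modular invariance. Two appendices give the classical facts that we need about the Weierstrass $\zeta$-function and about regular singular points.

\section{Modules, pseudo-traces and pseudo-$q$-traces}

\subsection{Modules and intertwining operators}

Throughout, $V$ is a $C_2$-cofinite vertex operator algebra of central charge $c$ with $V_{(k)}=0$ for $k<0$. We do not assume that $V_{(0)}=\C\one$. A \emph{module} is a grading-restricted generalized $V$-module, while a \emph{weak module} is not assumed to be graded. Intertwining operators may contain logarithms.

We write $M_{[\lambda]}$ for the generalized eigenspace of $L(0)$ in $M$ with eigenvalue $\lambda$, and $p_\lambda$ for the projection onto it. The graded dual of $M$ is $M'$, and $\overline M=\prod_\lambda M_{[\lambda]}$. We index modes in two ways:
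\[
Y(v,x)=\sum_{k\in\Z}v_kx^{-k-1},\qquad Y(t^{L(0)}v,t)=\sum_{m\in\Z}v(m)t^{-m}.
\]
Thus $v(m)$ lowers weights by $m$, and $\omega(m)=L(m)$. The span of all $v_{-k}y$ with $v\in V$ and $y\in M$ is $C_k(M)$. By the $L(-1)$-derivative property, $C_{k+1}(M)\subset C_k(M)$ for $k\ge2$.

\begin{thm}[{\cite[Lemma 2.4, Theorems 2.5 and 2.7]{M}}]\label{miyamoto}
The Zhu algebra $A(V)$ is finite dimensional. Every weak module is a direct sum of generalized eigenspaces of $L(0)$. There is a finite set $G$ of homogeneous elements of $V$ such that a weak module generated by a vector $y$ is spanned by the monomials
\[
v^1_{k_1}\cdots v^r_{k_r}y,\qquad v^1,\dots,v^r\in G,\quad k_1<\dots<k_r.
\]
\end{thm}

Let $\Lambda$ be the finite set of eigenvalues of multiplication by $\omega$ on $A(V)$.

\begin{cor}\label{finite}
\begin{enumerate}
\item A finitely generated weak module is a module.
\item Every nonzero module has a weight in $\Lambda$, and all weights of a weak module lie in $\Lambda+\N$.
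\item For a module $M$, the spaces $M/C_k(M)$ with $k\ge2$ are finite dimensional, and a fixed power of the nilpotent part of $L(0)$ kills $M$.
\end{enumerate}
\end{cor}

\begin{proof}
Let $M$ have finitely many generators, which we may take to be homogeneous. In a nonzero monomial applied to one of them, $k_r$ is bounded above. Since the indices increase strictly, only finitely many nonzero monomials have $k_1>-k$, and the real part of the weight tends to $+\infty$ as $k_1\to-\infty$. This proves part 1, and also $\dim M/C_k(M)<\infty$. The nilpotent part of $L(0)$ commutes with the modes, so part 3 holds for finitely generated modules.

Suppose that $\lambda$ is a weight of a module $M$ and that none of $\lambda-1,\lambda-2,\dots$ is. Then $M_{[\lambda]}$ is an $A(V)$-module on which $\omega$ acts as $L(0)$, so $\lambda\in\Lambda$. Together with part 1, this gives part 2. Finally, the quotient of $M$ by the submodule generated by $\bigoplus_{\lambda\in\Lambda}M_{[\lambda]}$ has no weight in $\Lambda$, so it is zero. Hence every module is finitely generated.
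\end{proof}

Let $R=\C[t,t^{-1},(t-1)^{-1}]$. We embed $R$ in $\C((t-1))$ by expanding at $t=1$, and identify $\C((t-1))$ with $\C((x))$ by $t=e^{2\pi ix}$. For $g\in R$ and $\eps\in\{0,\infty\}$, we write the Laurent expansion of $g$ at $t=\eps$ as
\[
\iota_\eps g=\sum_{m\in\Z}g^\eps(m)t^{-m}.
\]
The next statement is the elementary correspondence between intertwining operators and $P(1)$-intertwining maps, with the Jacobi identity written in terms of rational functions.

\begin{prop}[{\cite[Proposition 4.8]{HLZ}}]\label{maps}
Let $W$, $M$ and $N$ be modules. The formulas
\[
I(w)=\Y(w,1),\qquad \Y(w,x)=x^{L(0)}I(x^{-L(0)}w)x^{-L(0)}
\]
give a bijection between intertwining operators $\Y$ of type $\binom{N}{W\,M}$ and linear maps $I:W\to\Hom(M,\overline N)$ with the following property. For $u\in V$, $w\in W$, $y\in M$ and $y'\in N'$, the series $g=\langle y',I(Y(u,t-1)w)y\rangle$ lies in $R$, and
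\[
\iota_\infty g=\langle y',Y(u,t)I(w)y\rangle,\qquad \iota_0g=\langle y',I(w)Y(u,t)y\rangle.
\]
\end{prop}

We call such an $I$ an \emph{intertwining map}. We also need the invertible operator $\U=\U(1)$ of \cite[Section 1]{H1}, which acts on every module and implements the change of coordinate $t=e^{2\pi ix}$. We use only the two identities
\begin{equation}\label{U}
\U\,Y(v,x)=Y(t^{L(0)}\U v,t-1)\,\U,\qquad \U\omega=(2\pi i)^2\Big(\omega-\frac c{24}\one\Big);
\end{equation}
see \cite[(1.5) and Lemma 1.1]{H1}. Put $\U(x)=x^{L(0)}\U$ and $q_z=e^{2\pi iz}$, with $\log q_z=2\pi iz$. The operators $\Y(\U(q_z)w,q_z)$ are the \emph{geometrically-modified} intertwining operators.

\subsection{Shifted pseudo-$q$-traces}

Let $P$ be a finite-dimensional unital algebra. Let $\phi$ be a \emph{symmetric} linear function on $P$, so that $\phi(ab)=\phi(ba)$. A finitely generated right $P$-module $Q$ is projective exactly when it has a \emph{projective basis}. This consists of finitely many $y_r\in Q$ and $\alpha_r\in\Hom_P(Q,P)$ such that $y=\sum_ry_r\alpha_r(y)$ for all $y\in Q$. The \emph{pseudo-trace} of a $P$-linear endomorphism $f$ of $Q$ is
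\[
\phi_Q(f)=\sum_r\phi(\alpha_r(f(y_r))).
\]
It does not depend on the projective basis. It is cyclic: $\phi_Q(gf)=\phi_{Q'}(fg)$ for $P$-linear maps $f:Q\to Q'$ and $g:Q'\to Q$ between such modules \cite{Ar}.

Fix $n\ge1$ and modules $W_1,\dots,W_n$, and put $\W=W_1\otimes\dots\otimes W_n$. A superscript $(j)$ means that an operator acts on the $j$-th factor. The operator $\U$ acts on $\W$ through all factors.

\begin{defn}
A \emph{trace datum} consists of a pair $(P,\phi)$ as above, modules $M_0,\dots,M_n$ with $M_0=M_n$, and intertwining operators $\Y_j$ of type $\binom{M_{j-1}}{W_j\,M_j}$ for $j=1,\dots,n$. We require that $M_n$ be a projective right $P$-module, and that the action of $P$ commute with the vertex operators and with every product $\Y_1(w_1,x_1)\cdots\Y_n(w_n,x_n)$. The \emph{shifted pseudo-$q$-trace} of the datum at $w=w_1\otimes\dots\otimes w_n$ is the series
\begin{equation}\label{trace}
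\Tr^\phi\,\Y_1(\U(q_{z_1})w_1,q_{z_1})\cdots\Y_n(\U(q_{z_n})w_n,q_{z_n})\,q_\tau^{L(0)-\frac c{24}},
\end{equation}
where $\Tr^\phi f=\sum_\mu\phi_{(M_n)_{[\mu]}}(p_\mu fp_\mu)$.
\end{defn}

We rewrite this series in a cyclic form. Define $z_j$ for all $j\in\Z$ by $z_{j+n}=z_j+\tau$, and put
\[
\tau_j=z_{j+1}-z_j,\qquad q_j=e^{2\pi i\tau_j},\qquad q_j^L=e^{2\pi i\tau_j(L(0)-\frac c{24})}.
\]
These depend only on $j$ modulo $n$, and $q_1\cdots q_n=q_\tau$. For a vector space $U$, let $U\{q\}$ be the space of formal series
\[
\sum_{\lambda\in\C^n}f_\lambda\,q^\lambda,\qquad q^\lambda=q_1^{\lambda_1}\cdots q_n^{\lambda_n},\quad f_\lambda\in U[\tau_1,\dots,\tau_n],
\]
in which the $f_\lambda$ have bounded degree and vanish outside a finite union of sets $\lambda^0+\N^n$. Derivatives act on these series by the chain rule:
\begin{equation}\label{derivatives}
\partial_{z_j}=\partial_{\tau_{j-1}}-\partial_{\tau_j},\qquad \partial_\tau=\partial_{\tau_n}.
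\end{equation}

Given the $\Y_j$, let $I_j$ be the corresponding intertwining maps, and put
\[
T(w)=I_1(w_1)\,q_1^L\,I_2(w_2)\,q_2^L\cdots I_n(w_n)\,q_n^L.
\]
By Proposition \ref{maps},
\[
\Y_1(x_1^{L(0)}w_1,x_1)\cdots\Y_n(x_n^{L(0)}w_n,x_n)=x_1^{L(0)}I_1(w_1)(x_2/x_1)^{L(0)}\cdots I_n(w_n)x_n^{-L(0)}.
\]
So $P$ commutes with all the products of the $\Y_j$ if and only if the coefficients of all the series $p_\mu T(w)p_\nu$ are $P$-linear. For a trace datum, we put
\begin{equation}\label{H}
H(w)=\Tr^\phi T(w).
\end{equation}
Corollary \ref{finite} shows that $H\in\W^*\{q\}$. Moving $q_{z_1}^{L(0)}$ around the pseudo-trace shows that \eqref{trace} equals $H(\U w)$.

\section{An associative algebra, bimodules and intertwining operators}

Let $\mathbf M$ be the direct sum of one module from each isomorphism class. Let $\A$ be the span of the operators $u^1(m_1)\cdots u^r(m_r)p_\lambda$ on $\mathbf M$, where $r\ge0$. Since $p_\lambda u(m)=u(m)p_{\lambda+m}$, this is an associative algebra, in general without identity. Every module is a left $\A$-module, and its graded dual is a right $\A$-module. Put $\e=\sum_{\lambda\in\Lambda}p_\lambda$.

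\begin{lemma}\label{algebra}
For each $\mu$, the space $\A p_\mu$ is a module, with homogeneous subspaces $p_\lambda\A p_\mu$. Moreover, there are finitely many $a_r\in p_\mu\A\e$ and $a_r'\in\e\A p_\mu$ such that
\begin{equation}\label{full}
p_\mu=\sum_ra_ra_r'.
\end{equation}
\end{lemma}

\begin{proof}
The weights of $\mathbf M$ lie in $\Lambda+\N$, so each element of $\A p_\mu$ is killed by $u(m)$ for large $m$. Composition with modes therefore makes $\A p_\mu$ a weak module generated by $p_\mu$. It is a module by Corollary \ref{finite}. An element killed by a power of $L(0)-\lambda$ has image in $\mathbf M_{[\lambda]}$, which identifies the homogeneous subspaces. The module $\A p_\mu/\A\e\A p_\mu$ has no weight in $\Lambda$, so it is zero. This gives \eqref{full}.
\end{proof}

Now let $W$ be a module. Let $X(W)$ consist of the $s\in W^*$ with the following property: for each $u\in V$ there is an $l$ such that, for all $w\in W$, the series $s(Y(u,t-1)w)$ lies in $R$ and has poles of order at most $l$ at $0$ and $\infty$. For $s\in X(W)$ and $\eps\in\{0,\infty\}$, define $Y^\eps(u,t)s$ by
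\[
(Y^\eps(u,t)s)(w)=\iota_\eps\,s(Y(u,t-1)w).
\]
We denote the corresponding modes by $u^\eps(m)$ and $L^\eps(m)$.

A \emph{right weak module} satisfies the axioms of a weak module with products of operators reversed, and with $Y(u,t)s$ a Laurent series in $t^{-1}$. The formula $Y(e^{tL(1)}(-t^{-2})^{L(0)}u,t^{-1})$ used for contragredient modules turns it into a weak module with the same $L(0)$; see \cite[Section 5.2]{FHL} and \cite{L}. The next result is due to Li \cite{L}. We include a proof.

\begin{prop}\label{li}
The operators $Y^0$ and $Y^\infty$ preserve $X(W)$ and commute with each other. They make $X(W)$ a weak module and a right weak module, respectively.
\end{prop}

\begin{proof}
Fix $s\in X(W)$ and $u,v\in V$. Choose $l$ that works for both $u$ and $v$, and choose $k$ with $(x_1-x_2)^k[Y(u,x_1),Y(v,x_2)]=0$ on $W$. For $w\in W$, consider the series in $t_1-1$ and $t_2-1$
\[
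f=(t_1-t_2)^kt_1^lt_2^l\,s\big(Y(u,t_1-1)Y(v,t_2-1)w\big).
\]
It is unchanged when the two operators are exchanged. Placing an operator on the right shows that the powers of its variable are bounded below. Placing it on the left shows that they are at most $k+2l$. Hence $f$ is a Laurent polynomial. The two products $s(Y(u,t_1-1)Y(v,t_2-1)w)$ and $s(Y(v,t_2-1)Y(u,t_1-1)w)$ are therefore expansions of the rational function
\[
\rho(t_1,t_2)=f\cdot(t_1-t_2)^{-k}t_1^{-l}t_2^{-l}.
\]

The diagonal does not pass through $(\eps,1)$, so expansion at $t_1=\eps$ commutes with expansion at $t_2=1$. Thus $(Y^\eps(u,t_1)s)(Y(v,t_2-1)w)$ is obtained by expanding $\rho$ at $t_1=\eps$ and then at $t_2=1$. After the first expansion, the coefficient of $t_1^m$ lies in $R$, and its pole orders at $0$ and $\infty$ are bounded in terms of $k$, $l$ and $m$ alone. So the coefficients of $Y^\eps(u,t_1)s$ lie in $X(W)$, and
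\begin{align*}
(Y^{\eps'}(v,t_2)Y^\eps(u,t_1)s)(w)&=\iota_{t_2=\eps'}\,\iota_{t_1=\eps}\,\rho,\\
(Y^\eps(u,t_1)Y^{\eps'}(v,t_2)s)(w)&=\iota_{t_1=\eps}\,\iota_{t_2=\eps'}\,\rho,
\end{align*}
the second formula following by symmetry. If $\eps\ne\eps'$, these two expansions agree, so $Y^0$ and $Y^\infty$ commute.

Associativity of the vertex operators on $W$ gives
\[
(Y^\eps(Y(u,t_0)v,t_2)s)(w)=\iota_{t_2=\eps}\,\iota_{t_0=0}\,\rho(t_2+t_0,t_2).
\]
For $\eps=\eps'$, the last three formulas express the three terms of the Jacobi identity as expansions of one rational function. For $t_2$ near $\eps$, apply the residue theorem in $t_1$ to $\rho$ times an arbitrary Laurent monomial in $t_1$, $t_2$ and $t_1-t_2$, on a thin annulus containing the circle $|t_1|=|t_2|$. This gives the Jacobi identity, with the products reversed when $\eps=\infty$. The vacuum and truncation axioms hold by definition.
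\end{proof}

For $N\ge1$, let $X_N(W)$ be the space of $s\in X(W)$ such that $u^0(m)s=0$ and $u^\infty(-m)s=0$ for all $u\in V$ and $m\ge N$. Equivalently, every $s(Y(t^{L(0)}u,t-1)w)$ is an element of $R$ with poles of order less than $N$ at $0$ and $\infty$.

\begin{lemma}\label{XN}
The space $X_N(W)$ is finite dimensional.
\end{lemma}

\begin{proof}
Let $s\in X_N(W)$, and let $u$ and $w$ be homogeneous. The form
\[
t^{N-1}(t-1)^{-2N}s(Y(t^{L(0)}u,t-1)w)\,dt
\]
is regular at $0$ and $\infty$, so its residue at $1$ vanishes. This expresses $s(u_{-2N}w)$ through values of $s$ on vectors of lower weight. By induction on the weight, $s$ is determined by its restriction to a graded complement of $C_{2N}(W)$. That complement is finite dimensional.
\end{proof}

By Theorem \ref{miyamoto} and Corollary \ref{finite},
\[
X(W)=\bigoplus_{\lambda,\mu\in\Lambda+\N}X(W)_{\lambda\mu},
\]
where $L^\infty(0)$ and $L^0(0)$ have generalized eigenvalues $\lambda$ and $\mu$ on $X(W)_{\lambda\mu}$. The mode $u^0(m)$ lowers $\mu$ by $m$, and $u^\infty(-m)$ lowers $\lambda$ by $m$. So each $X(W)_{\lambda\mu}$ lies in some $X_N(W)$ and is finite dimensional. Put
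\[
B(W)=\bigoplus_{\lambda,\mu}(X(W)_{\lambda\mu})^*,
\]
and let the modes act on both sides by
\[
\langle u(m)b,s\rangle=\langle b,u^\infty(m)s\rangle,\qquad \langle b\,u(m),s\rangle=\langle b,u^0(m)s\rangle.
\]
For fixed $\mu$, the sum over $\lambda$ is a module. For fixed $\lambda$, the sum over $\mu$ is the graded dual of a module. Hence $B(W)$ is an $\A$-bimodule, and $p_\lambda B(W)p_\mu=(X(W)_{\lambda\mu})^*$. Evaluation at $w\in W$ defines an element $[w]_{\lambda\mu}$ of this space.

\begin{prop}\label{tensor}
For a module $M$, the space $N=B(W)\otimes_\A M$ is a module. The formula
\[
p_\lambda I(w)y=[w]_{\lambda\mu}\otimes y,\qquad y\in M_{[\mu]},
\]
defines an intertwining map of type $\binom{N}{W\,M}$.
\end{prop}

\begin{proof}
By \eqref{full}, $N$ is a quotient of the module $\bigoplus_{\mu\in\Lambda}B(W)p_\mu\otimes M_{[\mu]}$, where $V$ acts on the first factor. So $N$ is a module.

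For $y\in M_{[\mu]}$ and $y'\in(N_{[\lambda]})^*$, the function $b\mapsto\langle y',b\otimes y\rangle$ is an element $s_{y',y}$ of $X(W)_{\lambda\mu}$. It satisfies $s_{y',y}(w)=\langle y',I(w)y\rangle$. The definitions of the two actions give
\[
u^0(m)s_{y',y}=s_{y',\,u(m)y},\qquad u^\infty(m)s_{y',y}=s_{y'\circ u(m),\,y}.
\]
Evaluated at $w$, these are the two identities required in Proposition \ref{maps}.
\end{proof}

\section{Symmetric linear functions and cyclic series}

In this section we characterize the series \eqref{H} by conditions that do not mention a trace datum. Indices $j$ are read modulo $n$. The maps $g\mapsto g^\eps(m)$ are applied to $R\{q\}$ coefficient by coefficient.

\begin{defn}
A \emph{chain} is a tuple $(g_1,\dots,g_n)$ of elements of $R\{q\}$ such that
\begin{equation}\label{chain}
g_j^0(m)=q_j^m\,g_{j+1}^\infty(m)\qquad\text{for all $j$ and all $m\in\Z$.}
\end{equation}
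For $H\in\W^*\{q\}$, put $g_j(u,w)=H(Y(t^{L(0)}u,t-1)^{(j)}w)$. We call $H$ \emph{cyclic} if, for all $u\in V$ and $w\in\W$, the $g_j(u,w)$ form a chain and
\begin{equation}\label{cyclic-ode}
\partial_{\tau_j}H(w)=2\pi i\;g_j\Big(\omega-\frac c{24}\one,w\Big)^0(0)\qquad\text{for all $j$.}
\end{equation}
\end{defn}

One can picture $g_j$ as a function on the $j$-th of $n$ spheres. The point $0$ of each sphere is sewn to the point $\infty$ of the next, with parameter $q_j$. Condition \eqref{chain} says that the functions agree across the seams.

\begin{thm}\label{cyclic}
An element of $\W^*\{q\}$ is cyclic if and only if it is the series \eqref{H} of a trace datum.
\end{thm}

We first prove the easier implication, and then construct the symmetric linear function needed for the other.

\begin{prop}\label{trace-cyclic}
The series \eqref{H} of a trace datum is cyclic.
\end{prop}

\begin{proof}
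By Proposition \ref{maps}, each coefficient of $p_\mu T(Y(t^{L(0)}u,t-1)^{(j)}w)p_\mu$ is a finite matrix with entries in $R$. It is $P$-linear because its expansion at $t=1$ is, and hence so are its expansions at $0$ and $\infty$. Thus $g_j=g_j(u,w)$ lies in $R\{q\}$. Moreover, $g_j^\infty(m)$ and $g_j^0(m)$ are obtained from $\Tr^\phi T(w)$ by inserting $u(m)$ immediately to the left and to the right of $I_j(w_j)$, respectively.

For $j<n$, relation \eqref{chain} now follows from $u(m)q_j^L=q_j^mq_j^Lu(m)$. For $j=n$, we use this identity together with the cyclicity $\Tr^\phi T(w)u(m)=\Tr^\phi u(m)T(w)$. Finally, \eqref{cyclic-ode} follows by differentiating $q_j^L$.
\end{proof}

Put $B_j=B(W_j)$ and $C=B_1\otimes_\A\cdots\otimes_\A B_n$. A linear function $S$ on the bimodule $C$ is \emph{symmetric} if $S(ab)=S(ba)$ for $a\in\A$ and $b\in C$.

\begin{prop}\label{slf}
For every cyclic $H$ there is a symmetric linear function $S$ on $C$ such that
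\begin{equation}\label{expansion}
H(w)=\sum_{\lambda\in\C^n}S\big([w_1]_{\lambda_n\lambda_1}q_1^L\otimes[w_2]_{\lambda_1\lambda_2}q_2^L\otimes\dots\otimes[w_n]_{\lambda_{n-1}\lambda_n}q_n^L\big).
\end{equation}
\end{prop}

\begin{proof}
Write $H=\sum_\lambda H_\lambda\prod_jq_j^{\lambda_j-c/24}$. Every exponent occurring in a series $g_j(u,w)^\eps(m)$ also occurs in $H$, and the real parts of these exponents are bounded below. Fix $\lambda$. By \eqref{chain}, there is an $N$, independent of $u$ and $w$, such that the term indexed by $\lambda$ vanishes in both $g_j(u,w)^0(m)$ and $g_j(u,w)^\infty(-m)$ for $m\ge N$. So each coefficient of the polynomial $H_\lambda$, as a function of $w_j$ alone, lies in $X_N(W_j)$. These spaces are finite dimensional, and therefore
\[
H_\lambda\in\big(X_N(W_1)\otimes\dots\otimes X_N(W_n)\big)[\tau_1,\dots,\tau_n].
\]

We can now write \eqref{chain} as
\begin{equation}\label{balanced}
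u^0(m)^{(j)}H=q_j^m\,u^\infty(m)^{(j+1)}H.
\end{equation}
Combining \eqref{cyclic-ode} with the case $u=\omega$, $m=0$ of \eqref{balanced} gives
\[
\partial_{\tau_j}H_\lambda=2\pi i\big(L^0(0)^{(j)}-\lambda_j\big)H_\lambda=2\pi i\big(L^\infty(0)^{(j+1)}-\lambda_j\big)H_\lambda.
\]
Since $H_\lambda$ is a polynomial, it is killed by a power of each of the two operators in parentheses. Its constant term $S_\lambda$ therefore lies in $\bigotimes_jX(W_j)_{\lambda_{j-1}\lambda_j}$, and
\begin{equation}\label{logs}
H_\lambda=\exp\Big(2\pi i\sum_j\tau_j\big(L^0(0)^{(j)}-\lambda_j\big)\Big)S_\lambda.
\end{equation}

Let $S=\sum_\lambda S_\lambda$. This is a linear function on $B_1\otimes\dots\otimes B_n$, because a tensor of bihomogeneous elements pairs nontrivially with at most one $S_\lambda$. We claim that, for each $j$ modulo $n$, multiplying the $j$-th factor on the right by $a\in\A$ has the same effect on $S$ as multiplying the next factor on the left by $a$. For a projection $p_\mu$, this follows from the bidegrees of the $S_\lambda$. For a mode $u(m)$, take the terms of \eqref{balanced} of degree zero in $\tau_1,\dots,\tau_n$ and sum over $\lambda$. Every element of $\A$ is a sum of products of these, so the claim follows.

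The cases $j<n$ show that $S$ descends to $C$, and the case $j=n$ shows that it is symmetric. Formula \eqref{expansion} is a restatement of \eqref{logs}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cyclic}]
By Proposition \ref{trace-cyclic}, it remains to construct a trace datum for a cyclic $H$. Take $S$ from Proposition \ref{slf}. Define modules
\[
N_n=\A\e,\qquad N_{j-1}=B_j\otimes_\A N_j\quad(j=n,\dots,1),
\]
so that $N_0=C\e$. Let $D=\A\oplus C$ be the algebra in which $\A$ acts on $C$ on both sides and $C^2=0$. The function $\phi(a+b)=S(b)$, for $a\in\A$ and $b\in C$, is symmetric on $D$. Put
\[
M=D\e=N_n\oplus N_0,\qquad P=\e D\e.
\]
Then $M$ is a module, and $P=\bigoplus_{\lambda\in\Lambda}M_{[\lambda]}$ is a finite-dimensional algebra with identity $\e$. Right multiplication by $P$ commutes with the vertex operators on $M$.

By \eqref{full}, the elements $a_r$ and the maps $y\mapsto a_r'y$ form a projective basis of the right $P$-module $M_{[\mu]}=p_\mu D\e$. Hence $M$ is projective. For $b\in p_\mu Cp_\mu$, the pseudo-trace of left multiplication by $b$ on $M_{[\mu]}$ is
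\begin{equation}\label{pseudo}
\sum_r\phi(a_r'ba_r)=\sum_r\phi(ba_ra_r')=S(b).
\end{equation}

Set $M_0=M_n=M$, and $M_j=N_j$ for $0<j<n$. Proposition \ref{tensor} gives intertwining maps of types $\binom{N_{j-1}}{W_j\,N_j}$. Compose the $n$-th with the projection $M\to N_n$, and the first with the inclusion $N_0\to M$. We obtain intertwining maps $I_j$ of types $\binom{M_{j-1}}{W_j\,M_j}$. For these maps, $p_\mu T(w)p_\nu$ is left multiplication on $D\e$ by
\[
\sum_{\lambda_1,\dots,\lambda_{n-1}}[w_1]_{\mu\lambda_1}q_1^L\otimes[w_2]_{\lambda_1\lambda_2}q_2^L\otimes\dots\otimes[w_n]_{\lambda_{n-1}\nu}q_n^L\ \in\ C\{q\}.
\]
Indeed, the two operators agree on $\A\e$ by construction, and both vanish on $C\e$. Left multiplication is $P$-linear, so we have a trace datum. By \eqref{pseudo} and \eqref{expansion}, $\Tr^\phi T(w)=H(w)$.
\end{proof}

\section{Modular invariance}

Let $\HH$ be the upper half plane, and put
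\begin{align*}
\Conf&=\{(z_1,\dots,z_n;\tau)\in\C^n\times\HH\mid z_j-z_l\notin\Z+\Z\tau\text{ for }1\le j<l\le n\},\\
\Omega&=\{(z_1,\dots,z_n;\tau)\mid \tau_1,\dots,\tau_n\in\HH\}.
\end{align*}
The set $\Omega$ is a convex open subset of $\Conf$. It contains the region $1>|q_{z_1}|>\dots>|q_{z_n}|>|q_\tau|>0$.

We use the function
\[
E(z;\tau)=\lim_{K\to\infty}\sum_{r=-K}^K\pi\cot\pi(z+r\tau),
\]
which is the Weierstrass $\zeta$-function minus $G_2(\tau)z$. For $k\in\N$ and $1\le j,l\le n$, put
\[
E_k(z;\tau)=\frac{(-\partial_z)^k}{k!}E(z;\tau),\qquad E_k^{jl}(x)=E_k(z_j-z_l+x;\tau).
\]
We regard $E_k^{jl}$ as a Laurent series in $x$. Its principal part is $x^{-k-1}$ if $j=l$, and zero otherwise. Let $\E$ be the algebra generated by the coefficients of all the $E_k^{jl}$. Elements of $\E$ are holomorphic on $\Conf$. By Lemma \ref{E-expansion}, on $\Omega$ they are holomorphic functions of $(q_1,\dots,q_n)$ on the unit polydisc, so they also act on $\C\{q\}$.

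\begin{defn}
A \emph{genus-one conformal block}, or simply a \emph{block}, on a connected open subset of $\Conf$ is a linear map $F$ from $\W$ to the holomorphic functions on that set, with the following property. For $v\in V$ and $w\in\W$ there is a function $F^v(w)$ such that, for $j=1,\dots,n$,
\begin{gather}
F(Y(v,x)^{(j)}w)=F^v(w)+\sum_{l=1}^n\sum_{k\in\N}F(v_k^{(l)}w)E_k^{jl}(x),\label{B1}\\
\sum_{l=1}^nF(v_0^{(l)}w)=0,\label{B2}\\
\partial_{z_j}F(w)=F(L(-1)^{(j)}w),\qquad 2\pi i\,\partial_\tau F(w)=F^\omega(w).\label{B3}
\end{gather}
A \emph{formal block} is an element of $\W^*\{q\}$ satisfying the same identities, with $F^v(w)\in\C\{q\}$.
\end{defn}

The constant term of \eqref{B1} determines $F^v(w)$ as an $\E$-linear combination of values of $F$.

For $\left(\begin{smallmatrix}\alpha&\beta\\\gamma&\delta\end{smallmatrix}\right)\in SL(2,\Z)$, put $J=\gamma\tau+\delta$ and $\tau'=(\alpha\tau+\beta)/J$. Fix a holomorphic branch of $\log J$ on $\HH$. The map $(z_j;\tau)\mapsto(z_j/J;\tau')$ is an automorphism of $\Conf$. Write $w'$ for the result of applying $J^{-L(0)}$ to every factor of $w$.

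\begin{prop}\label{invariance}
If $F$ is a block, then so is
\[
\widetilde F(w;z_1,\dots,z_n;\tau)=F\Big(w';\frac{z_1}J,\dots,\frac{z_n}J;\tau'\Big).
\]
\end{prop}

\begin{proof}
With $v'=J^{-L(0)}v$, we have $(Y(v,x)^{(j)}w)'=Y(v',x/J)^{(j)}w'$. This gives \eqref{B2} and the first equation of \eqref{B3} for $\widetilde F$. It also gives
\[
\widetilde F(Y(v,x)^{(j)}w)=F^{v'}(w')+\sum_{l,k}\widetilde F(v_k^{(l)}w)\,J^{-k-1}E_k\Big(\frac{z_j-z_l+x}J;\tau'\Big),
\]
where $F^{v'}(w')$ is evaluated at the transformed point. By \eqref{E-modular}, the difference $J^{-k-1}E_k(z/J;\tau')-E_k(z;\tau)$ equals $2\pi i\gamma z/J$ for $k=0$, equals $-2\pi i\gamma/J$ for $k=1$, and vanishes for $k\ge2$. Using \eqref{B2}, we obtain \eqref{B1} for $\widetilde F$, with
\[
\widetilde F^v(w)=F^{v'}(w')-\frac{2\pi i\gamma}J\sum_{l=1}^n\widetilde F\big((z_lv_0+v_1)^{(l)}w\big).
\]
For $v=\omega$ we have $v'=J^{-2}\omega$, $v_0=L(-1)$ and $v_1=L(0)$. Since $d\tau'/d\tau=J^{-2}$, the chain rule shows that the right-hand side is then $2\pi i\,\partial_\tau\widetilde F(w)$.
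\end{proof}

\begin{prop}\label{analytic}
A block continues analytically along every path in $\Conf$, and its continuations are blocks. Every formal block converges absolutely on $\Omega$ to a block, and every block on $\Omega$ arises in this way.
\end{prop}

\begin{proof}
Let $F$ be a block or a formal block. Choose homogeneous $w^1,\dots,w^d\in\W$ whose images span $\bigotimes_jW_j/C_2(W_j)$. For homogeneous $v$ and $w$, the coefficient of $x^1$ in \eqref{B1} expresses $F(v_{-2}^{(j)}w)$ as an $\E$-linear combination of the $F(v_k^{(l)}w)$ with $k\ge0$. The vectors $v_k^{(l)}w$ have lower total weight than $v_{-2}^{(j)}w$. By induction on the weight,
\begin{equation}\label{generation}
F(w)\in\E F(w^1)+\dots+\E F(w^d)\qquad\text{for all }w\in\W.
\end{equation}
By \eqref{B3}, the column vector $f$ with entries $F(w^r)$ therefore satisfies linear equations
\begin{equation}\label{system}
\partial_{z_j}f=A_jf,\qquad \partial_\tau f=A_0f,
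\end{equation}
where the matrices $A_0,\dots,A_n$ have entries in $\E$.

Suppose that a solution $f$ is defined near the center of a ball contained in $\Conf$. Solving \eqref{system} along the radii gives a holomorphic function on the ball that agrees with $f$ near the center. It satisfies all of \eqref{system} by the identity theorem. So $f$ continues along every path. By \eqref{generation}, so does $F$, and \eqref{B1}--\eqref{B3} persist.

By \eqref{B2} and \eqref{B3}, a block on $\Omega$ is killed by $\sum_j\partial_{z_j}$. It is thus a function of $(\tau_1,\dots,\tau_n)\in\HH^n$. By \eqref{derivatives}, we have $\partial_{\tau_j}=\partial_\tau+\sum_{l>j}\partial_{z_l}$, so \eqref{system} yields a system of the form treated in Lemma \ref{ode}. That lemma and \eqref{generation} show that formal blocks converge, and that blocks on $\Omega$ have expansions in $\W^*\{q\}$. A convergent series is determined by its sum, so \eqref{B1}--\eqref{B3} hold for the series if and only if they hold for the sums.
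\end{proof}

The next lemma links blocks to the cyclic series of Section 4.

\begin{lemma}\label{chain-lemma}
Let $g_1,\dots,g_n\in\C((x))\{q\}$ have poles of bounded order at $x=0$. Let $g_{l,k}\in\C\{q\}$ be the coefficient of $x^{-k-1}$ in $g_l$. Then $(g_1,\dots,g_n)$ is a chain if and only if $\sum_lg_{l,0}=0$ and there is an $h\in\C\{q\}$ with
\[
g_j=h+\sum_{l=1}^n\sum_{k\in\N}g_{l,k}E_k^{jl}\qquad\text{for }j=1,\dots,n.
\]
In that case $h=g_n^0(0)$.
\end{lemma}

\begin{proof}
Put $h_j=g_j-\sum_{l,k}g_{l,k}E_k^{jl}$. This series has no pole at $x=0$. Under either of the two conditions it lies in $R\{q\}$, by Lemma \ref{E-expansion}. Its coefficients are then Laurent polynomials in $t$, so $h_j^0(m)=h_j^\infty(m)$. Call this common value $h_j(m)$. By Lemma \ref{E-expansion} again, the relations \eqref{chain} for the $g_j$ are equivalent to
\begin{gather*}
h_j(m)=q_j^mh_{j+1}(m)\qquad\text{for }(j,m)\ne(n,0),\\
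h_n(0)-\pi i\sum_lg_{l,0}=h_1(0)+\pi i\sum_lg_{l,0}.
\end{gather*}
For $m\ne0$, going around the cycle gives $(1-q_\tau^m)h_j(m)=0$. So these relations say exactly that all $h_j(m)$ vanish. For $m=0$, they say that the $h_j(0)$ are all equal and that $\sum_lg_{l,0}=0$. This proves the equivalence. Finally, $g_n^0(0)=h-\pi i\sum_lg_{l,0}=h$.
\end{proof}

\begin{thm}\label{blocks}
The shifted pseudo-$q$-trace \eqref{trace} of a trace datum converges absolutely on $\Omega$ and is a block. Conversely, every block on $\Omega$ is the shifted pseudo-$q$-trace of a single trace datum.
\end{thm}

\begin{proof}
By Proposition \ref{analytic} and Theorem \ref{cyclic}, it suffices to show that $H\in\W^*\{q\}$ is cyclic if and only if $F=H\circ\U$ is a formal block.

By \eqref{U}, the series $g_j=g_j(\U v,\U w)$ attached to $H$ equals $F(Y(v,x)^{(j)}w)$. By Lemma \ref{chain-lemma}, the $g_j$ form a chain if and only if \eqref{B1} and \eqref{B2} hold, and then $F^v(w)=g_n^0(0)$. Assume that this is so for all $v$ and $w$. The residue theorem and \eqref{chain} give
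\[
2\pi i\,F(v_0^{(j)}w)=\Res_{t=1}g_j\frac{dt}t=g_j^\infty(0)-g_j^0(0)=g_{j-1}^0(0)-g_j^0(0).
\]
Take $v=\omega$. In view of \eqref{derivatives}, the equations \eqref{B3} are then equivalent to
\[
2\pi i\,\partial_{\tau_j}F(w)=g_j^0(0)\qquad\text{for all }j.
\]
By the formula for $\U\omega$ in \eqref{U}, this is \eqref{cyclic-ode}.
\end{proof}

By Theorem \ref{blocks} and Proposition \ref{analytic}, the series \eqref{trace} extends to a multivalued analytic function on $\Conf$. As in \cite{H4}, we denote it by
\[
\overline F^\phi_{\Y_1,\dots,\Y_n}(w_1,\dots,w_n;z_1,\dots,z_n;\tau),
\]
and we let $\mathcal F_{w_1,\dots,w_n}$ be the span of these functions over all trace data.

\begin{thm}[Huang \cite{H4}]\label{main}
Let $V$ be a $C_2$-cofinite vertex operator algebra with $V_{(k)}=0$ for $k<0$, and let $W_1,\dots,W_n$ be grading-restricted generalized $V$-modules. For every trace datum, every $\left(\begin{smallmatrix}\alpha&\beta\\\gamma&\delta\end{smallmatrix}\right)\in SL(2,\Z)$ and all $w_j\in W_j$, the function
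\[
\overline F^\phi_{\Y_1,\dots,\Y_n}\Big((\gamma\tau+\delta)^{-L(0)}w_1,\dots,(\gamma\tau+\delta)^{-L(0)}w_n;\frac{z_1}{\gamma\tau+\delta},\dots,\frac{z_n}{\gamma\tau+\delta};\frac{\alpha\tau+\beta}{\gamma\tau+\delta}\Big)
\]
belongs to $\mathcal F_{w_1,\dots,w_n}$. More precisely, each of its branches on $\Omega$ is the shifted pseudo-$q$-trace of one trace datum, which does not depend on $w_1,\dots,w_n$.
\end{thm}

\begin{proof}
The given shifted pseudo-$q$-trace is a block on $\Omega$ by Theorem \ref{blocks}. The image of $\Omega$ under $(z_j;\tau)\mapsto(z_j/J;\tau')$ is simply connected. By Proposition \ref{analytic}, continuation along any path ending in that image gives a block on it. By Proposition \ref{invariance}, the corresponding branch of the displayed function is a block on $\Omega$. The converse part of Theorem \ref{blocks} completes the proof.
\end{proof}

\appendix

\section{The Weierstrass $\zeta$-function}

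The function $E(z;\tau)$ is odd and meromorphic in $z$. Its poles are simple, have residue $1$, and lie at the points of $\Z+\Z\tau$. Since $\pi\cot\pi z\to\mp\pi i$ as $\im z\to\pm\infty$, it satisfies
\[
E(z+1;\tau)=E(z;\tau),\qquad E(z+\tau;\tau)=E(z;\tau)-2\pi i.
\]
By Liouville's theorem, these properties characterize $E$. The identities $1/J=\alpha-\gamma\tau'$ and $\tau/J=\delta\tau'-\beta$ show that $J^{-1}(E(z/J;\tau')-2\pi i\gamma z)$ has the same properties. Hence
\begin{equation}\label{E-modular}
J^{-1}E(z/J;\tau')=E(z;\tau)+\frac{2\pi i\gamma z}J.
\end{equation}

\begin{lemma}\label{E-expansion}
On $\Omega$, the Laurent coefficients of $E_k^{jl}(x)$ are holomorphic functions of $(q_1,\dots,q_n)$ on the unit polydisc. Expanded in these variables, $E_k^{jl}$ lies in $R[[q_1,\dots,q_n]]$. For fixed $k$ and $l$, the tuple $(E_k^{1l},\dots,E_k^{nl})$ satisfies \eqref{chain}, except when $k=0$ and $(j,m)=(n,0)$. In that case
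\[
(E_0^{nl})^0(0)=-\pi i,\qquad (E_0^{1l})^\infty(0)=\pi i.
\]
For $k\ge1$, we have $(E_k^{jl})^\eps(0)=0$.
\end{lemma}

\begin{proof}
We have $\pi\cot\pi x=\kappa(t)$, where $\kappa(t)=\pi i(t+1)/(t-1)$. Fix $l$. For $j\in\Z$, put $\kappa_j=\kappa(e^{2\pi i(z_j-z_l)}t)$. Then $\kappa_l=\kappa(t)$, and
\begin{align*}
\kappa_j&=-\pi i-2\pi i\sum_{m\ge1}(q_l\cdots q_{j-1})^mt^m&&\text{for }j>l,\\
\kappa_j&=\pi i+2\pi i\sum_{m\ge1}(q_j\cdots q_{l-1})^mt^{-m}&&\text{for }j<l.
\end{align*}
These formulas, together with the two expansions of $\kappa(t)$ itself, give $\kappa_j^0(m)=q_j^m\kappa_{j+1}^\infty(m)$ for all $j,m\in\Z$.

Now $E_0^{jl}=\lim_K\sum_{|r|\le K}\kappa_{j+rn}$. For $r\neq0$, the constants $\pm\pi i$ in the terms indexed by $r$ and $-r$ cancel. The remaining sum converges as a power series in the $q_j$, and its Laurent coefficients in $x$ converge locally uniformly on the polydisc. This proves the first two assertions for $k=0$.

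Summing the relations for the $\kappa_j$ gives \eqref{chain} for $j<n$. It also gives \eqref{chain} for $j=n$ and $m\ne0$, because the sum for the index $n+1$ is $E_0^{1l}-2\pi i$. The two exceptional constants come from the terms with $r=0$, since $1\le l\le n$. The statements for $k\ge1$ follow on applying $\partial_x=2\pi i\,t\partial_t$.
\end{proof}

\section{Differential equations with regular singular points}

The following lemma is classical; compare \cite[Appendix B]{K}. We give the proof in the form that we use, with no integrability assumption. Convergence of a series in $\C^d\{q\}$ means convergence of the coefficient of each monomial in $\tau_1,\dots,\tau_n$.

A convergent series is determined by its sum. Indeed, translating $(\tau_1,\dots,\tau_n)$ by $k\in\Z^n$ turns the sum into an exponential polynomial in $k$. Linear independence then separates the monomials in the $\tau_j$ and the classes of exponents modulo $\Z^n$, and what remains are ordinary Laurent series.

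\begin{lemma}\label{ode}
Let $A_1,\dots,A_n$ be $d\times d$ matrices of holomorphic functions on the unit polydisc, and consider the system
\[
\partial_{\tau_j}f=A_j(q_1,\dots,q_n)f,\qquad j=1,\dots,n.
\]
Every solution in $\C^d\{q\}$ converges absolutely and locally uniformly on $\HH^n$. Every holomorphic solution on $\HH^n$ is the sum of such a series.
\end{lemma}

\begin{proof}
For a formal solution, we may treat each class of exponents modulo $\Z^n$ separately. So let $f=\sum_{m\in\N^n}f_mq^{\lambda+m}$. The $f_m$ lie in a fixed finite-dimensional space of polynomials, which we equip with a norm. Write $\sum_jA_j=\sum_mA_{(m)}q^m$ and $|m|=\sum_jm_j$. Adding the $n$ equations gives
\[
\Big(2\pi i|m|+\sum_j(2\pi i\lambda_j+\partial_{\tau_j})\Big)f_m=\sum_{m'\le m}A_{(m-m')}f_{m'}.
\]
Fix $0<\rho<1$ and put $b_m=\|f_m\|\rho^{|m|}$. Since $\sum_m\|A_{(m)}\|\rho^{|m|}$ is finite, there are constants $K_1$ and $K_2$ with
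\[
(2\pi|m|-K_1)\,b_m\le K_2\max_{m'\le m}b_{m'}.
\]
For large $|m|$, it follows that $b_m$ is at most the maximum of the $b_{m'}$ with $|m'|<|m|$. So the $b_m$ are bounded. As $\rho$ is arbitrary, the series converges.

A holomorphic solution on $\HH^n$ is determined by its value at one point, so these solutions form a finite-dimensional space. Let $\Phi$ be a matrix whose columns are a basis. The translations $\tau_j\mapsto\tau_j+1$ multiply $\Phi$ on the right by commuting invertible matrices. Write these as $e^{2\pi iR_j}$ with commuting $R_j$. Then
\[
\Psi=\Phi\exp\Big(-2\pi i\sum_j\tau_jR_j\Big)
\]
is a holomorphic function of $(q_1,\dots,q_n)$ for $0<|q_j|<1$. The $A_j$ are bounded where all $\im\tau_j\ge1$. By Gr\"onwall's inequality, $\Phi$ grows there at most exponentially in $\sum_j\im\tau_j$, provided the real parts stay in $[0,1]$. Hence $(q_1\cdots q_n)^N\Psi$ is bounded near the origin for some $N$, and the exponents in the Laurent series of $\Psi$ are bounded below. Multiplying this series by $\exp(2\pi i\sum_j\tau_jR_j)$ gives the required expansion of $\Phi$.
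\end{proof}

\end{document}
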